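\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, tikz-cd}
\usepackage[top=1in, bottom=1.25in, left=1.3in, right=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\theoremstyle{plain}
\newtheorem*{inthm}{Theorem}
\newtheorem{mythm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{prop}[mydef]{Proposition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ses}[3]{{#1}\hookrightarrow{#2}\twoheadrightarrow{#3}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
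\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}

\begin{document}

\title{Hall algebras of toric monoid schemes via connecting maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jun and Szczesny proved that the coherent sheaves of type $\alpha$ on a
projective toric monoid scheme form a finitary proto-abelian category whose
Hall algebra is an enveloping algebra. We give a short elementary proof, valid
for every complete fan. An extension of type $\alpha$ is determined by finitely
many connecting maps, so finiteness of $\Ext$ reduces to finiteness of $\Hom$.
The latter follows from Dickson's lemma. No scalar extension or sheaf
cohomology is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Delta$ be a fan and $X=X_\Delta$ its monoid scheme. The stalks of a
coherent sheaf on $X$ are pointed sets on which monomials act, and the sheaf is
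of \emph{type $\alpha$} if each monomial acts injectively on the elements that
it does not kill. The main theorem of Jun and Szczesny \cite{JS} says that, for
projective $X$, the category $\Coh^\alpha(X)$ of these sheaves has a Hall
algebra, and that this algebra is an enveloping algebra. The purpose of this
paper is to prove their theorem by working directly with the pointed sets. We
first describe the setting and the existing proof.

\subsection{Hall algebras and finiteness}

The product in a Hall algebra counts short exact sequences. Ringel
\cite{Ringel} used such algebras to realize positive parts of quantum groups,
and Dyckerhoff and Kapranov \cite{DK, Dy} gave axioms under which the
construction works without additivity. In either setting one needs the category
to be \emph{finitary}, meaning that all $\Hom$ and $\Ext$ sets are finite. For
$\Coh^\alpha(X)$, this finiteness is the substance of the theorem.

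\subsection{Earlier work on monoid schemes}

Szczesny \cite{Sz} introduced sheaves of type $\alpha$ under the name
\emph{normal}, and treated $\mathbb{P}^1$ by classifying them. Lorscheid and
Szczesny \cite{LS} showed that $\Ext$ can be infinite for unrestricted coherent
sheaves, already on $\mathbb{P}^1$. They also proved, using base change, that
coherent sheaves on projective monoid schemes have finitely many global
sections.

The only proof of the general theorem that we know of is the one in \cite{JS}.
It passes to the toric variety over a finite field, shows by an analysis of
cancellations in linear combinations that inequivalent extensions stay
inequivalent, and invokes the finite-dimensionality of $\Hom$ and $\Ext^1$ for
coherent sheaves on a projective variety. The enveloping algebra is then
obtained from the Milnor--Moore theorem.

\subsection{Summary of main results}

The fan of a projective toric variety is complete, so the following contains
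\cite[Theorem 4.12]{JS}.

\begin{inthm}[Theorem \ref{main}]
Let $X$ be the monoid scheme of a complete fan.
\begin{enumerate}
\item The category $\Coh^\alpha(X)$ is finitary and proto-abelian. So are its
subcategories of sheaves supported in a given closed subset, and of sheaves
killed by a given quasicoherent ideal.
\item Its Hall algebra is isomorphic as a Hopf algebra to $U(\n^\alpha_X)$, for
a Lie algebra $\n^\alpha_X$ with basis the isomorphism classes of
indecomposable objects.
\end{enumerate}
\end{inthm}

The corresponding result for $T$-sheaves follows at the same time (Theorem
\ref{mainT}).

The idea is as follows. In an extension $\ses{\G}{\E}{\F}$, each stalk of $\E$
is, as a pointed set, the wedge of the stalks of $\G$ and $\F$. The only
unknown is the product $ae$ when a monomial $a$ carries an element $e\notin\G$
into $\G$. The connecting map of the snake lemma records this product modulo
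$a\G$. If $\E$ is of type $\alpha$, then $ae$ cannot be a nonzero element of
$a\G$, so nothing is lost. This embeds $\Ext(\F,\G)$ in a finite product of
$\Hom$ sets (Proposition \ref{ext}). These are finite by Dickson's lemma and
the completeness of the fan (Proposition \ref{hom}).

Several ingredients have earlier sources. Flores \cite[\S4.4]{Flores} describes
extensions of modules over a monoid by the products $ae$ just mentioned, and
the canonical bijection between two extensions is also the starting point of
\cite[Lemma 4.10]{JS}. A non-additive snake lemma appears in \cite{Deitmar}.
The decomposition into connected components is used for modules in \cite{JS},
and the coproduct is that of \cite{Sz, EJS, JS}. In place of Milnor--Moore we
use the familiar filtration by the number of indecomposable summands; compare
\cite{Riedtmann, Joyce}. What this paper adds is Proposition \ref{ext} and the
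direct proof of Proposition \ref{hom}. The arguments below assume only
Dickson's lemma and the basic facts about cones and localization stated in
Section \ref{sec:schemes}.

\section{Proto-abelian categories and their Hall algebras}

In this section we fix terminology, following \cite{DK, Dy, JS}. In a category
with a zero object, consider commutative squares
\begin{equation}\label{square}
\begin{tikzcd}
\G \ar[r,hook] \ar[d,two heads] & \E \ar[d,two heads] \\
\G' \ar[r,hook] & \F
\end{tikzcd}
\end{equation}
whose horizontal arrows are monomorphisms and whose vertical arrows are
epimorphisms.

\begin{mydef}
The category is \emph{proto-abelian} if such a square is Cartesian exactly when
it is co-Cartesian, and if all diagrams
$\G'\twoheadleftarrow\G\hookrightarrow\E$ and
$\G'\hookrightarrow\F\twoheadleftarrow\E$ extend to biCartesian squares of this
form.
\end{mydef}

A biCartesian square \eqref{square} with $\G'=0$ is an \emph{extension}, written
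$\ses{\G}{\E}{\F}$, and we then put $\E/\G=\F$. The set $\Ext(\F,\G)$ consists
of the extensions up to isomorphisms of $\E$ inducing the identity on $\G$ and
$\F$.

Fix a field $k$ of characteristic zero. The \emph{Hall algebra} $H_\C$ of a
finitary proto-abelian category $\C$ is the space of finitely supported
$k$-valued functions on isomorphism classes, with the product
\[
(f\bullet g)(\E)=\sum_{\G\subset\E} f(\E/\G)\,g(\G).
\]
Finiteness of $\Hom$ makes the sum finite, and finiteness of $\Ext$ gives
$f\bullet g$ finite support. Both bracketings of a triple product are the same
sum over chains $\G_1\subset\G_2\subset\E$, so $H_\C$ is associative. We write
$\delta_\E$ for the indicator function of the class of $\E$. The unit is
$\delta_0$.

\section{Toric monoid schemes}\label{sec:schemes}

In this section we describe coherent sheaves by their stalks. General
references are \cite{CHWW, CLS}.

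\subsection{Cones and modules}

Let $M$ and $N$ be dual lattices and $\Delta$ a finite fan in $N_\RR$. It is
\emph{complete} if its cones cover $N_\RR$. For $\sigma\in\Delta$ put
\[
S_\sigma=\sigma^\vee\cap M,\qquad A_\sigma=\{t^u : u\in S_\sigma\}\cup\{0\}.
\]
We use the following facts \cite[\S1.2]{Fulton}. The monoid $S_\sigma$ is
finitely generated, with group of units $\sigma^\perp\cap M$. The faces of
$\sigma$ are the cones $\tau=\sigma\cap u^\perp$ with $u\in S_\sigma$, and
$A_\tau$ is obtained from $A_\sigma$ by inverting $t^u$.

A \emph{module} over $A=A_\sigma$ is a set $P$ with base point $0$ and an
action of $A$ such that $0x=a0=0$. The quotient by a submodule collapses that
submodule to $0$. The direct sum is the wedge, and the kernel of a map is the
preimage of $0$. The tensor product $P\otimes Q$ is $P\times Q$ modulo the
equivalence relation generated by $(ax,y)\sim(x,ay)$. Localization is defined
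by fractions, as for rings. It commutes with these operations, and with images,
preimages, and finite unions and intersections of submodules.

\begin{lem}\label{dickson}
Let $Y$ be a subset of a finitely generated $A_\sigma$-module $P$. There are
finitely many elements of $Y$ such that every element of $Y$ is a multiple of
one of them. In particular, submodules of $P$ are finitely generated.
\end{lem}

\begin{proof}
Choose generators $a_1,\dots,a_r$ of $A_\sigma$ and $p_1,\dots,p_s$ of $P$. The
images of the $s$ maps $\ZZ_{\ge0}^r\to P$,
$(n_i)\mapsto a_1^{n_1}\cdots a_r^{n_r}p_j$, cover $P$ (we count $0$ among the
$a_i$). Dickson's lemma \cite{Dickson} says that any subset of $\ZZ_{\ge0}^r$
has finitely many minimal elements for the coordinatewise order. Take the
images of the minimal elements of the $s$ preimages of $Y$.
\end{proof}

\subsection{Coherent sheaves}

The monoid scheme $X=X_\Delta$ has one point for each cone $\sigma$, and the
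smallest open neighborhood of that point is the spectrum of $A_\sigma$. A
\emph{coherent sheaf} $\F$ therefore amounts to finitely generated
$A_\sigma$-modules $\F_\sigma$, together with transitive restriction maps
$x\mapsto x|_\tau$ that identify $\F_\tau$ with the localization of $\F_\sigma$
for each face $\tau\subset\sigma$. The set $\Hom_{\OO}(\F,\G)$ consists of the
families of module maps $\F_\sigma\to\G_\sigma$ that commute with restriction.
By Lemma \ref{dickson}, the operations above, performed on stalks, produce
coherent sheaves. All subsheaves are understood to be coherent.

\subsection{Decomposing coherent sheaves}

\begin{lem}\label{components}
A coherent sheaf $\E$ is a direct sum of finitely many indecomposable
subsheaves, uniquely up to order. Let $c(\E)$ be their number. For a subsheaf
$\G\subset\E$ we have $c(\E)\le c(\G)+c(\E/\G)$, and equality implies
$\E\simeq\G\oplus\E/\G$.
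\end{lem}

\begin{proof}
Form a graph on $\bigsqcup_\sigma(\E_\sigma\setminus\{0\})$ by joining each
element to its nonzero multiples and restrictions. Every component meets a
fixed finite set of generators of the stalks, so there are finitely many
components. For $\tau\subset\sigma$, a nonzero $y\in\E_\tau$ is a unit multiple
of $x|_\tau$ for some $x\in\E_\sigma$, and $x$ lies in the component of $y$.
Hence each component, with zeros adjoined, is a subsheaf. The direct summands
of $\E$ are thus exactly the unions of components, which proves the first
claim.

The graph of $\E$ arises from the disjoint union of the graphs of $\G$ and
$\E/\G$ by adding edges between the two. If an edge is added, the number of
components drops. If none is, then $\G$ is a direct summand.
\end{proof}

\section{Type-\texorpdfstring{$\alpha$}{alpha} sheaves and Hall algebras}

\subsection{Sheaves of type \texorpdfstring{$\alpha$}{alpha}}

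\begin{mydef}[\cite{Sz, JS}]
A pointed map $f$ is of \emph{type $\alpha$} if $f(x)=f(y)\ne0$ implies $x=y$.
A coherent sheaf $\F$ is of \emph{type $\alpha$} if for all $\sigma\in\Delta$,
$a\in A_\sigma$ and $x,y\in\F_\sigma$,
\begin{equation}\label{alpha}
ax=ay\ne0\quad\Longrightarrow\quad x=y.
\end{equation}
These sheaves, with the morphisms that are of type $\alpha$ on every stalk,
form the category $\Coh^\alpha(X)$.
\end{mydef}

The restriction maps of such a sheaf are of type $\alpha$, since
$x|_\tau=y|_\tau\neq0$ gives $ax=ay\ne0$ for some monomial $a$ that is
invertible in $A_\tau$.

Call a full subcategory of $\Coh^\alpha(X)$ \emph{closed} if it contains $0$
and is closed under isomorphisms, subsheaves, quotients and finite direct sums.
The category $\Coh^\alpha(X)$ itself is closed. So are the subcategory
$\Coh^\alpha(X)_Z$ of sheaves whose stalks vanish outside a closed subset $Z$,
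and the subcategory $\Coh^\alpha(X)_\I$ of sheaves killed by a quasicoherent
ideal $\I\subset\OO_X$.

\begin{lem}\label{proto}
A closed subcategory is proto-abelian. Up to isomorphism, its monomorphisms are
the inclusions of subsheaves, and its extensions are the sequences
$\ses{\G}{\E}{\E/\G}$ given by quotients of sheaves.
\end{lem}

\begin{proof}
A morphism $f\colon\E\to\F$ of type $\alpha$ induces $\E/\ker f\simeq\im f$. If
$f$ is a monomorphism, then $\ker f\to\E$ is the zero map. If $f$ is an
epimorphism, then $\F\to\F/\im f$ is the zero map. So the monomorphisms are the
inclusions and the epimorphisms are the quotient maps.

A square \eqref{square} is therefore given by two subsheaves $\G,\K\subset\E$,
with $\F=\E/\K$ and $\G'=\G/(\G\cap\K)$. A morphism into $\E$ lies over $\G'$
exactly when it factors through $\G\cup\K$, so $\G\cup\K$ is the pullback. A
morphism out of $\E$ induces one on $\G'$ exactly when it kills $\G\cap\K$, so
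$\E/(\G\cap\K)$ is the pushout. Being Cartesian and being co-Cartesian thus
both mean that $\K\subset\G$. To complete the two diagrams in the definition,
take $\K=\ker(\G\to\G')$ in the first, and take $\G$ to be the preimage of
$\G'$ in the second.
\end{proof}

\subsection{Ext and connecting maps}

Fix a finite set $B\subset M$ containing generators of every monoid $S_\sigma$.
For $u\in B$, the ideals $A_\sigma\cap t^uA_\sigma$ form a coherent ideal
$\I_u\subset\OO_X$. When $u\in S_\sigma$, its stalk at $\sigma$ is
$t^uA_\sigma$.

Let $\F,\G\in\Coh^\alpha(X)$, and let $\K_u$ be the kernel of the
multiplication map $\I_u\otimes\F\to\F$. Consider an extension
$\ses{\G}{\E}{\F}$ with projection $\pi$. For $a$ and $e$ in the stalks of
$\I_u$ and $\E$ at $\sigma$, the class $[ae]$ in $\E/\I_u\G$ depends only on
$a$ and $\pi(e)$, because every fiber of $\pi$ other than $\G_\sigma$ is a
single element. Multiplication therefore descends to a morphism
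$\I_u\otimes\F\to\E/\I_u\G$. It restricts to the \emph{connecting map}
\[
\partial_u\colon\K_u\longrightarrow\G/\I_u\G,\qquad
a\otimes\pi(e)\longmapsto[ae],
\]
which depends only on the class of the extension.

\begin{prop}\label{ext}
For any fan, the connecting maps define an injection
\[
\Ext_{\Coh^\alpha(X)}(\F,\G)\hookrightarrow
\prod_{u\in B}\Hom_\OO(\K_u,\,\G/\I_u\G).
\]
\end{prop}

\begin{proof}
Let $(\E,\pi)$ and $(\E',\pi')$ have the same connecting maps. For each
$\sigma$ there is a unique map of sets $\phi_\sigma\colon\E_\sigma\to\E'_\sigma$
that is the identity on $\G_\sigma$ and satisfies $\pi'\phi_\sigma=\pi$. It is
a bijection. We claim that
\[
\phi_\sigma(ae)=a\phi_\sigma(e)\qquad
\text{for $e\in\E_\sigma$ and $a=t^u$, $u\in B\cap S_\sigma$.}
\]
This is clear if $e\in\G_\sigma$. It is also clear if $a\pi(e)\ne0$, since both
sides are then the unique lift of $a\pi(e)$. Otherwise $ae$ and
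$a\phi_\sigma(e)$ lie in $\G_\sigma$, and both have the class
$\partial_u(a\otimes\pi(e))$ in $\G_\sigma/a\G_\sigma$. As $e$ and
$\phi_\sigma(e)$ lie outside $\G_\sigma$, condition \eqref{alpha} shows that
neither product is a nonzero element of $a\G_\sigma$. They are therefore equal,
which proves the claim.

Thus $\phi_\sigma$ is an isomorphism of modules. Its localization at a face
$\tau$ is $\phi_\tau$, by uniqueness. The $\phi_\sigma$ therefore form an
equivalence of extensions.
\end{proof}

\subsection{Finiteness of Hom}

\begin{prop}\label{hom}
Let $\Delta$ be complete. If $\F$ and $\G$ are coherent and $\G$ is of type
$\alpha$, then $\Hom_\OO(\F,\G)$ is finite.
\end{prop}

\begin{proof}
A morphism is determined by its values on finitely many generators of the
stalks. It suffices to show, for $\tau\in\Delta$ and $x\in\F_\tau$, that
\[
V(x)=\{f(x) : f\in\Hom_\OO(\F,\G)\}\subset\G_\tau
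\]
is finite. We use induction on $\dim\tau$. Let $P\subset\G_\tau$ be the
submodule of elements that restrict to $0$ on every proper face, so that
$P=\G_\tau$ if $\tau=\{0\}$. An element of $V(x)\setminus P$ has nonzero
restriction to some proper face $\rho$. This restriction determines it, and
lies in the finite set $V(x|_\rho)$. Hence $V(x)\setminus P$ is finite.

Let $\Lambda=\tau^\perp\cap M$ be the group of units of $S_\tau$. If
$u\in S_\tau\setminus\Lambda$, then $\tau\cap u^\perp$ is a proper face, so
each element of $P$ is killed by a power of $t^u$. Since $P$ and $S_\tau$ are
finitely generated, $P$ consists of finitely many $\Lambda$-orbits. It remains
to show that $V(x)$ meets each nonzero orbit $\Omega\subset P$ in a finite set.

Identify $\Omega$ with a quotient group $\Lambda/L$. A subset of a finitely
generated abelian group is finite if every homomorphism to $\ZZ$ is bounded
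below on it. So let $h\colon\Lambda/L\to\ZZ$ be a homomorphism, and choose
$v\in N_\RR$ inducing $h$ on $\Lambda$. Let $w$ lie in the relative interior of
$\tau$. By completeness, some cone $\sigma$ contains $w+\varepsilon v$ for
arbitrarily small $\varepsilon>0$. Then $w\in\sigma$, so $\tau$ is a face of
$\sigma$. Since $\Lambda$ is orthogonal to $w$,
\begin{equation}\label{positive}
\langle u,v\rangle\ge0\qquad\text{for all }u\in S_\sigma\cap\Lambda.
\end{equation}

Multiplying $x$ by a unit of $A_\tau$ only translates $V(x)\cap\Omega$, so in
bounding $h$ we may assume that $x$ comes from $\F_\sigma$. Then
\[
V(x)\cap\Omega\ \subset\ Y:=\Omega\cap\im(\G_\sigma\to\G_\tau).
\]
By Lemma \ref{dickson} there are $y_1,\dots,y_r\in Y$ such that every $y\in Y$
equals $t^uy_i$ for some $i$ and some $u\in S_\sigma$. Such a $t^u$ maps
$\Omega$ into itself, so no power of it kills $y_i$, and hence $u\in\Lambda$.
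Now \eqref{positive} gives $h(y)\ge h(y_i)$. Thus $h$ is bounded below on $Y$.
\end{proof}

\subsection{The Hall algebra}

\begin{prop}\label{hall}
Let $\Delta$ be complete and $\C\subset\Coh^\alpha(X)$ a closed subcategory.
Then $\C$ is finitary and proto-abelian. The $\delta_\E$ with $\E$
indecomposable span a Lie subalgebra $\n_\C\subset H_\C$, and
$H_\C\simeq U(\n_\C)$ as Hopf algebras, where $H_\C$ has the coproduct
$(Df)(\E,\E')=f(\E\oplus\E')$.
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{proto} and Propositions \ref{ext}
and \ref{hom}, since $\K_u$ is coherent and $\G/\I_u\G$ is of type $\alpha$.

By Lemma \ref{components}, $Df$ has finite support, so it lies in
$H_\C\otimes H_\C$. The map $D$ is coassociative, with counit $f\mapsto f(0)$.
It is multiplicative because each subsheaf of $\E\oplus\E'$ is uniquely of the
form $\G\oplus\G'$ with $\G\subset\E$ and $\G'\subset\E'$. Thus $H_\C$ is a
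bialgebra. Its primitive elements are the functions that vanish on $0$ and on
all decomposable objects, that is, the elements of $\n_\C$. So $\n_\C$ is a Lie
subalgebra, and its inclusion extends to a bialgebra map $U(\n_\C)\to H_\C$.

Totally order the classes of indecomposables. The monomials
$\delta_{\E_1}\cdots\delta_{\E_r}$ with $\E_1\le\dots\le\E_r$ span $U(\n_\C)$.
By Lemma \ref{components} and induction on $r$, the image of such a monomial is
\[
m\,\delta_{\E_1\oplus\dots\oplus\E_r}
+(\text{a combination of $\delta_\E$ with $c(\E)<r$}),
\qquad m\in\ZZ_{>0}.
\]
Each isomorphism class occurs exactly once as a leading term, so these images
form a basis of $H_\C$. The map $U(\n_\C)\to H_\C$ is therefore an isomorphism
of bialgebras, and hence of Hopf algebras.
\end{proof}

Applying this to the three closed subcategories listed before Lemma
\ref{proto} proves the main theorem.

\begin{mythm}\label{main}
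Let $\Delta$ be a complete fan, for instance the fan of a projective toric
variety, and let $X=X_\Delta$.
\begin{enumerate}
\item $\Coh^\alpha(X)$ is finitary and proto-abelian.
\item The same holds for $\Coh^\alpha(X)_Z$, for every closed subset
$Z\subset X$.
\item The same holds for $\Coh^\alpha(X)_\I$, for every quasicoherent ideal
$\I\subset\OO_X$.
\item There is a Hopf algebra isomorphism
$H_{\Coh^\alpha(X)}\simeq U(\n^\alpha_X)$, where the isomorphism classes of
indecomposable objects of $\Coh^\alpha(X)$ form a basis of the Lie algebra
$\n^\alpha_X$.
\end{enumerate}
\end{mythm}

\subsection{An example on \texorpdfstring{$\mathbb{P}^1$}{P1}}

Take $M=\ZZ$ and $B=\{1,-1\}$, so that $\I_1$ and $\I_{-1}$ are the ideals of
the points $0$ and $\infty$. Let $\G=\OO(n)$ and $\F=\OO/\I_1^{\,m}$ with
$m\ge1$. Then $\K_{-1}=0$, while $\K_1$ and $\G/\I_1\G$ are supported at $0$
and have one nonzero element each. By Proposition \ref{ext} there are at most
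two extensions. They are the split one and $\ses{\OO(n)}{\OO(n+m)}{\F}$, in
agreement with \cite{Sz}.

\section{The category of \texorpdfstring{$T$}{T}-sheaves}

A sheaf in $\Coh^\alpha(X)$ is a \emph{$T$-sheaf} if each stalk is isomorphic
to a finite sum $\bigoplus_i I_i/J_i$ with ideals
$J_i\subset I_i\subset A_\sigma$. Since localization preserves this form, the
condition agrees with the one imposed on an affine cover in \cite{JS}. Let
$\Coh^T(X)$ be the full subcategory of $T$-sheaves. The following contains
\cite[Theorem 5.17]{JS}.

\begin{mythm}\label{mainT}
All four statements of Theorem \ref{main} hold with $\Coh^T$ in place of
$\Coh^\alpha$.
\end{mythm}

\begin{proof}
A submodule of $\bigoplus_i I_i/J_i$ has the form $\bigoplus_i I_i'/J_i$ for
ideals $J_i\subset I_i'\subset I_i$, and the quotient is
$\bigoplus_i I_i/I_i'$. Hence $\Coh^T(X)$ is closed, and so are its
intersections with $\Coh^\alpha(X)_Z$ and $\Coh^\alpha(X)_\I$. Proposition
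\ref{hall} applies to each of them.
\end{proof}

\end{document}
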